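# Semiparametric inference with estimating equations under density ratio models with an unknown basis function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density ratio model (DRM) pools several samples by assuming that their log density ratios are linear in a common basis function. Its efficiency theory treats this basis as known. We determine exactly what pooling can achieve when the basis is unknown. For $m+1$ samples in $\mathbb R^D$ and a $d$-dimensional basis of Hölder smoothness $s$, we find the local asymptotic minimax risk for parameters defined by estimating equations, with or without auxiliary information. Unless $D/(2s)\in\{2,3,\ldots\}$, the risk depends on $s$ only through $L=\max\{1,\lfloor D/(2s)\rfloor\}$. For $s>D/4$ it is given by the semiparametric information bound. For $s<D/4$ the root-$n$ rate persists, but that bound is replaced by a larger one, built from polynomials of degree $L$ in the tilting parameters. When these parameters are in general position, pooling improves on the empirical distribution and its quantiles if and only if $m+1>\binom{d+L}{d}$. The bound is attained by an explicit reweighting of the data, which also gives confidence regions and chi-square tests of the model and of the auxiliary information.

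**Keywords:** Auxiliary information, basis function, density ratio model, estimating equations, local asymptotic minimax risk.

## 1 Introduction

### 1.1 Problem setup

Let $\{X_{k1},\ldots,X_{kn_k}\}$, $k=0,\ldots,m$, be independent random samples from distributions $F_0,\ldots,F_m$ on a connected open set $\mathcal X\subset\mathbb R^D$. The DRM (Anderson, 1979) states that
$$dF_k(x)=\exp\{\alpha_k+\beta_k^\top q(x)\}\,dF_0(x),\qquad \alpha_0=0,\ \beta_0=0. \tag{1}$$
In this paper the basis function $q:\mathcal X\to\mathbb R^d$ is unknown, as are $F_0$ and the $(\alpha_k,\beta_k)$. Thus (1) says only that the populations lie in some exponential family of dimension $d\le m$.

Put $n=\sum_kn_k$ and $\rho_k=n_k/n$, and attach to each observation its sample label $Y$. For a function $f$ of $(X,Y)$, write
$$Pf=\sum_k\rho_k\int f(x,k)\,dF_k(x),\qquad \mathbb P_nf=n^{-1}\sum_{k,j}f(X_{kj},k).$$
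A parameter $\psi\in\mathbb R^p$ and any auxiliary information are specified by $r\ge p$ estimating equations (EEs),
$$Pg(\psi)=0,\qquad g(\psi)=g(X,Y;\psi). \tag{2}$$
We have two goals:

1. to find the best accuracy with which $\psi$ can be estimated under (1) and (2);
2. to attain it by a procedure that comes with valid confidence regions and tests.

**Example 1** (A mean ratio with auxiliary information). For scalar $X$, the ratio of the means of $F_1$ and $F_0$ is defined by $g=\psi XI(Y=0)/\rho_0-XI(Y=1)/\rho_1$. A known moment of any population adds one equation. The case-control and common-mean equations of Yuan, Li and Wu (2021) also have the form (2), because integrating against a density ratio gives an expectation under $F_k$.

**Example 2** (Distribution functions and quantiles). The probability $F_k(S)$ is defined by $g=I(Y=k)\{I(X\in S)-\psi\}/\rho_k$. This includes values of the cumulative distribution function (CDF). For $D=1$, the $\tau$th quantile of $F_k$ is defined by $g=I(Y=k)\{I(X\le\psi)-\tau\}/\rho_k$.

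### 1.2 Literature review

For known $q$, Qin and Zhang (1997) and Chen and Liu (2013) derived the limiting distributions of empirical likelihood estimators of the CDFs and quantiles. Yuan, Li and Wu (2021) added general EEs in the two-sample case, extending Qin and Lawless (1994). Zhang and Chen (2023) obtained parametric efficiency when one sample is much larger than the others.

A wrong basis biases these procedures (Fokianos and Kaimi, 2006), and Fokianos (2007) proposed choosing $q$ by information criteria. The closest work to ours is Zhang and Chen (2022), who studied (1) with unknown $q$ and fixed $m$. They proved that a functional principal component estimator of the basis is consistent, and found efficiency gains in simulations. Fithian and Ting (2017) learned an exponential family from a growing number of nearly identical populations and obtained efficient tests for a new experiment. For fixed $m$, we know of no efficiency bound and no limit theory for the CDFs that accounts for estimating $q$.

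Ritov and Bickel (1990) and Robins and Ritov (1997) showed that information bounds can be unattainable without smoothness. The threshold $D/4$ is familiar from integral functionals (Bickel and Ritov, 1988; Birgé and Massart, 1995), where crossing it changes the rate. Our lower bound combines random bumps, as in those papers and Robins et al. (2009), with the moment-matching idea of Lepski, Nemirovski and Spokoiny (1999). Our polynomial contrasts are related to the higher-order projected scores of Waterman and Lindsay (1996) and Bonhomme, Jochmans and Weidner (2024).

### 1.3 Our contributions

We define covariance matrices $V_0\le V_1\le V_2\le\cdots\le V_\infty$. Of these, $V_0$ is the information bound for known $q$, $V_1$ is the information bound for unknown $q$, and $V_\infty$ is the bound without a DRM. Our results are as follows.

1. The exact local minimax covariance is $V_L$ with $L=\max\{1,\lfloor D/(2s)\rfloor\}$, apart from the values of $s$ at which $L$ jumps (Theorem 4). The baseline density need not be continuous.
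2. Pooling helps for CDFs and quantiles exactly when $m+1>\binom{d+L}{d}$ (Corollary 1). Hence any positive smoothness is enough, provided there are enough samples.
3. Our estimator yields chi-square confidence regions, a test of the auxiliary information, and a test of (1) that needs no basis (Theorems 1 and 2).
4. Intervals that treat an estimated basis as known undercover whenever $V_L>V_0$, however the basis is estimated (Corollary 2).

Section 2 develops the estimator, and Section 3 establishes its optimality. Section 4 treats CDFs and quantiles, and Section 5 is a discussion. The conditions are listed in the Appendix, and the proofs follow in the Supplementary Material.

## 2 Reweighting and inference on $\psi$

Fix a reference point $(F^*,q^*,\beta^*,\psi^*)$ satisfying (1) and (2), with joint law $P^*$ and joint density $p^*(x,k)$. Let $\mathcal M(\epsilon)$ consist of all $F=(F_0,\ldots,F_m)$ with $dF_k\propto\exp(\beta_k^\top q+\upsilon)\,dF_0^*$, where
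$$\beta_0=0,\qquad \max_k|\beta_k-\beta_k^*|\le\epsilon,\qquad \|q-q^*\|_{C^s}\le\epsilon,\qquad \|\upsilon\|_\infty\le\epsilon .$$
Here $C^s$ is the Hölder norm that involves derivatives up to order $\lceil s\rceil-1$. Let $\mathcal N(\epsilon)$ be the set of pairs $(F,\psi)$ that satisfy (2), with $F\in\mathcal M(\epsilon)$ and $|\psi-\psi^*|\le\epsilon$.

For an integer $L\ge0$, put $d_L=\binom{d+L}{d}$ and
$$\mathcal P_L(\beta)=\big\{(Q(\beta_0),\ldots,Q(\beta_m)):Q\text{ a polynomial of degree}\le L\big\}\subset\mathbb R^{m+1}.$$
Write $\mathcal P_L=\mathcal P_L(\beta^*)$, and define
$$\mathcal T_L=\big\{a\in L^2(P^*):a(x,k)=u_k+v_k^\top q^*(x)+b(x,k),\ \ b(x,\cdot)\in\mathcal P_L\text{ for a.e. }x\big\},$$
where $u_k\in\mathbb R$ and $v_k\in\mathbb R^d$ are arbitrary. This space is closed by Lemma 1. Let $g_L$ be the projection of $g(\psi^*)-E^*\{g(\psi^*)\mid Y\}$ onto $\mathcal T_L$, and set
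$$\Sigma_L=P^*(g_Lg_L^\top),\qquad V_L=(\Gamma^\top\Sigma_L^{-1}\Gamma)^{-1}, \tag{3}$$
where $\Gamma$ is the derivative of $P^*g(\psi)$ at $\psi^*$. The matrix $V_\infty$ corresponds to $\mathcal T_\infty=L^2(P^*)$.

Up to functions of $Y$, the scores of smooth parametric submodels of (1) span $\mathcal T_0$ if $q$ is known and $\mathcal T_1$ if it is unknown. To see why higher degrees matter, let $s\le1$ and let $C$ be a cube of side $h$. Then
$$\log\{F_k(C)/F_0(C)\}=\alpha_k+\log E_0\big[\exp\{\beta_k^\top q(X)\}\mid X\in C\big].$$
The last term is a cumulant generating function, whose part of degree $l\ge2$ in $\beta_k$ is $O(h^{ls})$. Cubes are mostly empty when $h\ll n^{-1/D}$, so the degrees $l\le D/(2s)$ cannot be made $o(n^{-1/2})$. We remove them by contrasts across the samples.

Take $L\ge1$ with $2s(L+1)>D$, and choose $\eta$ with $1/\{2s(L+1)\}<\eta<1/D$. The estimator has four steps.

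**Step 1: blocks and cells.** For a fixed integer $J$, the *blocks* $B_1,\ldots,B_R$ are the dyadic cubes of side $2^{-J}$ whose closures lie in $\mathcal X\cap[-J,J]^D$. Split each block into $M$ dyadic *cells* of side $h\asymp n^{-\eta}$. Let $N_{kC}$ count the points of sample $k$ in cell $C$.

**Step 2: log ratios.** With $H(N)=\sum_{j=1}^N1/j$, define the $R\times(m+1)$ matrix
$$\hat\Lambda_{ik}=\frac1M\sum_{C\subset B_i}\big\{H(N_{kC})-H(n_k)-H(N_{0C})+H(n_0)+\hat\Psi_{kC}\big\}.$$
Harmonic numbers remove the bias of logarithms, as in entropy estimation (Grassberger, 1988). If $s\le1$, set $\hat\Psi_{kC}=0$.

If $s>1$, let $\phi$ be the vector of monomials of degrees $1,\ldots,\lceil s\rceil-1$. For probability measures on $[0,1]^D$, define the restricted Donsker–Varadhan functional
$$\Psi(\nu,\nu')=\min_{|t|\le1}\big\{\log\nu(e^{-t^\top\phi})+t^\top\nu'(\phi)\big\}.$$
Choose an integer $A>1/\{2(1-\eta D)\}$ and weights with $\sum_{j=1}^A\omega_jj^{-l}=I(l=0)$ for $0\le l<A$. Let $\hat\nu_{kC}^{N}$ be the empirical law of the first $N$ points of sample $k$ in $C$, rescaled to $[0,1]^D$. We use the generalized jackknife (Schucany, Gray and Owen, 1971):
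$$\hat\Psi_{kC}=\sum_{j=1}^A\omega_j\Psi(\hat\nu_{kC}^{jK},\hat\nu_{0C}^{jK}),\qquad K=\lfloor\min(N_{kC},N_{0C})/A\rfloor .$$

**Step 3: contrasts.** Center each column of $\hat\Lambda$, and let $\hat U$ hold the $d$ leading left singular vectors of the result. Put $\hat\beta_k=\hat U^\top\hat\Lambda_{\cdot k}$. Let $\hat{\mathcal C}$ be the space of $R\times(m+1)$ matrices whose columns are orthogonal to $(\mathbf 1,\hat U)$ and whose rows are orthogonal to $\mathcal P_L(\hat\beta)$.

**Step 4: weights.** Set $\hat e_c(x,k)=nc_{ik}/(MN_{kC})$ for $x\in C\subset B_i$, and $\hat e_c=0$ off the blocks. Let $\hat c\in\hat{\mathcal C}$ solve the linear system
$$\mathbb P_n(\hat e_{\hat c}\,\hat e_c)=\langle c,\hat\Lambda\rangle:=\sum_{i,k}c_{ik}\hat\Lambda_{ik}\quad\text{for all }c\in\hat{\mathcal C}.$$
Our estimator of $P$ is
$$\hat Pf=\mathbb P_n\{(1-\hat e_{\hat c})f\}.$$
Sample $k$ keeps total mass $\rho_k$, so this also defines an estimator $\hat F_k$. If a step is undefined, which has probability tending to zero, take $\hat P=\mathbb P_n$.

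Let $\bar q_i$ be the Lebesgue average of $q^*$ over $B_i$. We always take $J$ so large that the $\bar q_i$ affinely span $\mathbb R^d$. Define $\mathcal C$ like $\hat{\mathcal C}$, with $(\bar q_1,\ldots,\bar q_R)^\top$ and $\beta^*$ in place of $\hat U$ and $\hat\beta$. Put
$$e_{ik}=\frac{I(X\in B_i,\,Y=k)}{|B_i|\,p^*(X,k)},\qquad e_c=\sum_{i,k}c_{ik}e_{ik},$$
and let $\Pi_J$ be the projection in $L^2(P^*)$ onto $\mathcal W_J=\{e_c:c\in\mathcal C\}$.

**Theorem 1.** *Assume Conditions C1–C3, and let $L\ge1$, $2s(L+1)>D$ and $\epsilon_n\to0$. The following hold under any sequence $F\in\mathcal M(\epsilon_n)$.*

*(a) With probability tending to one, every $\hat F_k$ is a probability distribution. Uniformly over any regular class of functions $f$, as defined in the Appendix,*
$$\hat Pf-Pf=(\mathbb P_n-P)(f-\Pi_Jf)+o_p(n^{-1/2}).$$

*(b) The statistic $n\mathbb P_n\hat e_{\hat c}^{\,2}$ is asymptotically chi-square with $(R-d-1)(m+1-d_L)_+$ degrees of freedom.*

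Part (b) gives a goodness-of-fit test of (1) in which no basis is specified.

We now bring in the EEs. Let $\tilde\psi$ minimize $|\mathbb P_ng(\psi)|$. Regress $g(\tilde\psi)$ by least squares on the sample indicators and $\{\hat e_c:c\in\hat{\mathcal C}\}$, and let $\hat\Sigma$ be the empirical covariance of the residuals. Let $\hat\psi$ minimize
$$\ell_n(\psi)=n\{\hat Pg(\psi)\}^\top\hat\Sigma^{-1}\{\hat Pg(\psi)\}.$$
Both minima need only be attained to within $1/n$.

**Theorem 2.** *Assume also C4 and C5. The following hold under any sequence $(F,\psi)\in\mathcal N(\epsilon_n)$.*

*(a) $\sqrt n(\hat\psi-\psi)\to N(0,V_{L,J})$ in distribution. Here $V_{L,J}\le V_\infty$, and $V_{L,J}$ decreases to $V_L$ as $J\to\infty$.*

*(b) $\ell_n(\psi)-\ell_n(\hat\psi)\to\chi^2_p$ and $\ell_n(\hat\psi)\to\chi^2_{r-p}$ in distribution.*

The first limit in (b) gives confidence regions for $\psi$. The second gives a test of the auxiliary information.

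## 3 The minimax risk

Let $w\ge0$ be a bounded loss with closed, convex, symmetric sublevel sets, and write $\mathcal R(V)=Ew\{N(0,V)\}$. From now on let $\epsilon_n\to0$ more slowly than every power of $n$, for instance $\epsilon_n=1/\log n$. Define
$$\mathcal R_n=\inf_{T_n}\ \sup_{(F,\psi)\in\mathcal N(\epsilon_n)}E_F\,w\{\sqrt n(T_n-\psi)\},$$
where the infimum is over all estimators.

**Theorem 3.** *Assume C1–C5, and let $L\ge1$. If $L=1$ or $2sL<D$, then $\liminf_n\mathcal R_n\ge\mathcal R(V_L)$.*

The two bounds match, which gives our main result.

**Theorem 4.** *Assume C1–C5 and $D/(2s)\notin\{2,3,\ldots\}$. Then*
$$\lim_{n\to\infty}\mathcal R_n=\mathcal R(V_L),\qquad L=\max\{1,\lfloor D/(2s)\rfloor\}.$$
*The limit is attained by $\hat\psi$ if $J=J_n\to\infty$ slowly enough.*

The minimax covariance is therefore a step function of $s$, with steps at $D/4,D/6,D/8,\ldots$. At $s=D/(2l)$, Theorems 2 and 3 place the limit points of $\mathcal R_n$ between $\mathcal R(V_{l-1})$ and $\mathcal R(V_l)$.

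## 4 Inferences on CDFs and quantiles

Consider $\psi=F_k(S)$ with $0<F_0^*(S)<1$ and no auxiliary information. Conditions C4 and C5 then hold automatically. Write $V_L(k)$ for (3). The value $V_\infty(k)=\psi^*(1-\psi^*)/\rho_k$ is the asymptotic variance of the sample proportion.

**Corollary 1.** *Assume C1–C3, and let $L\ge1$.*

*(a) For each $k$, $V_L(k)<V_\infty(k)$ if and only if $m+1>d_L$.*

*(b) If $m+1>d_{L-1}$, then $V_L(k)>V_{L-1}(k)$ for at least one $k$.*

Let $D=1$, and suppose that the density $f_k^*$ of $F_k^*$ is continuous at a quantile $\xi$. The bound (3) for this quantile is $V_L(k)/f_k^*(\xi)^2$ with $S=(-\infty,\xi]$. So the criterion in (a) applies to quantiles too.

By (b), not knowing the basis always has a first-order cost for some population. If $m>d$ and $s<D/4$, the information bound $V_1$ also fails to be the minimax variance. A Lipschitz basis in $\mathbb R^5$ is already in this range.

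**Corollary 2.** *Under the conditions of Theorem 3 with $p=1$, every estimator $T_n$ and every $z>0$ satisfy*
$$\limsup_n\inf_{\mathcal N(\epsilon_n)}\Pr\big(|T_n-\psi|\le z\sqrt{V_0/n}\big)\le\Pr\big\{|N(0,1)|\le z\sqrt{V_0/V_L}\big\}.$$

**Example 3** (Similar populations). Let $q^*$ be bounded, let $\beta_k^*=tb_k$, and let $t\to0$. Split the variance of $I(X\in S)$ under $F_0^*$ into the part $\sigma_1^2$ explained by linear regression on $q^*$ and the residual part $\sigma_2^2$. Then
$$\rho_kV_L(k)\to\sigma_1^2+\mathsf h_{k}\sigma_2^2, \tag{4}$$
where $\mathsf h_k$ is the leverage of $b_k$ in the $\rho$-weighted polynomial regression of degree $L$ on $b_0,\ldots,b_m$. The average leverage is $\min\{1,d_L/(m+1)\}$. For six samples and $d=2$, it is $1/6$ when $q$ is known. When $q$ is unknown, it is $1/2$ for $s>D/4$ and $1$ for $s<D/4$.

## 5 Discussion

We have found the exact asymptotic cost of learning the basis of a DRM, together with a procedure that pays no more than this cost. The dimension $d$ can be estimated without affecting the limits. Indeed, by Lemma 3, with probability tending to one exactly $d$ singular values of the centered $\hat\Lambda$ exceed $1/\log n$.

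Several questions remain open. We do not determine the risk at the critical values $s=D/(2l)$. Our procedure takes $s$ as given, and we do not know how far adaptation is possible. The permissible growth of $J_n$ in Theorem 4 may depend on the reference point, although Theorems 1 and 2 hold for each fixed large $J$. Finally, the results are asymptotic, and the choice of $J$ and $h$ in moderate samples needs numerical study.

## Appendix: Regularity conditions

Call a class of functions *regular* if it is pointwise measurable, has polynomial uniform $L^2$ covering numbers, and has an envelope in $L^3(P^*)$.

- **C1.** The integers $m,d,D,p,r$ and the proportions $\rho_k>0$ are fixed.
- **C2.** On compact subsets of $\mathcal X$, $F_0^*$ has a Lebesgue density bounded away from zero and infinity, and $q^*$ is $C^s$. Under each $F_k^*$, $q^*(X)$ has a finite moment generating function near zero.
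- **C3.** The functions $1,q_1^*,\ldots,q_d^*$ are linearly independent. The $\beta_k^*$ are in general position: for each $l$, polynomials of degree at most $l$ can take arbitrary values at any $d_l$ or fewer of them.
- **C4.** The parameter $\psi$ ranges over a compact set, and the only zero of $P^*g(\psi)$ is the interior point $\psi^*$. The coordinates of the functions $g(\psi)$ form a regular class, and $\psi\mapsto g(\psi)$ is continuous in $L^2(P^*)$.
- **C5.** As $\epsilon\to0$ and $\psi,\psi'\to\psi^*$, uniformly over $\mathcal M(\epsilon)$,
$$\int\{g(x,k;\psi)-g(x,k;\psi')\}\,dF_k=\Gamma_k(\psi-\psi')+o(|\psi-\psi'|).$$
The matrix $\Gamma=\sum_k\rho_k\Gamma_k$ has rank $p$, and $\Sigma_0$ is positive definite.

Condition C2 covers the normal, log-normal and gamma families. General position holds for Lebesgue-almost every $(\beta_1^*,\ldots,\beta_m^*)$, and for $d=1$ it means that the $\beta_k^*$ are distinct. The expansion in C5 holds if $g$ has a continuous derivative in $\psi$ that is dominated in $L^2(P^*)$. It also holds for a quantile at which $f_k^*$ is continuous.

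# Supplementary Material

## S1 Some preliminary results

In Sections S1 and S2, $J$ is fixed, $F\in\mathcal M(\epsilon_n)$, and all bounds are uniform in $F$ and in the cell. Put $\delta=h^s$ and $\kappa=nh^D$. Then $\kappa$ grows like a power of $n$, $M\asymp n/\kappa$, and both $\delta^{L+1}$ and $\kappa^{-A}$ are $o(n^{-1/2})$.

By C2, $dF_k/dF_k^*\to1$ uniformly on compact sets and in $L^a(F_k^*)$ for every finite $a$. Hence $n_kF_k(C)\asymp\kappa$, and Chernoff's bound gives
$$\max_{k,C}\big|N_{kC}/\{n_kF_k(C)\}-1\big|=o_p(1). \tag{5}$$

On a regular class, $\sqrt n(\mathbb P_n-P)$ is bounded in probability and asymptotically equicontinuous in $L^2(P^*)$. This is the uniform-entropy central limit theorem along sequences (van der Vaart and Wellner, 1996, Section 2.8.3), applied to each sample. Its Lindeberg condition and the convergence of the $L^2$ semimetrics follow from Hölder's inequality.

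**Lemma 1.** *The $\bar q_i$ affinely span $\mathbb R^d$ for all large $J$. For these $J$ the spaces $\mathcal W_J$ increase, and $(\bigcup_J\mathcal W_J)^\perp=\mathcal T_L$.*

*Proof.* Each block of level $J$ is a union of blocks of level $J+1$. So the spaces of affine functions vanishing at all $\bar q_i$ decrease with $J$. Their intersection is zero by C3, and therefore they are eventually zero.

For $a\in L^2(P^*)$, let $\bar a_i\in\mathbb R^{m+1}$ be the Lebesgue average of $a(x,\cdot)$ over $B_i$. Then $P^*(ae_c)=\sum_{i,k}c_{ik}\bar a_{ik}$. Let $O$ be the Euclidean projection onto $\mathcal P_L^\perp$. It follows that $a\perp\mathcal W_J$ if and only if
$$O\bar a_i=W(1,\bar q_i^\top)^\top\quad\text{for all }i,$$
for some matrix $W$, which is then unique. By averaging, this condition at level $J+1$ implies it at level $J$ with the same $W$. Thus the $\mathcal W_J$ increase. By Lebesgue's differentiation theorem, the condition holds at all levels exactly when $Oa(x,\cdot)=W(1,q^*(x)^\top)^\top$ almost everywhere. This says that $a\in\mathcal T_L$. ∎

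Embed measures on $[0,1]^D$ in $\ell^2$ by $\nu\mapsto(2^{-|\gamma|}\nu(u^\gamma))_\gamma$, where $\gamma$ runs over multi-indices. Probability measures form a bounded set.

**Lemma 2.** *Let $s>1$ and $c>0$. The functional $\Psi$ has a smooth extension, with bounded derivatives of every order, to a neighborhood of fixed radius of $\{(\nu,\nu):\operatorname{Cov}_\nu(\phi)\ge cI\}$. At a pair $(\nu,\nu')$ of probability measures in this neighborhood, the constraint $|t|\le1$ can be dropped, and the derivative of $\Psi$ along directions of total mass zero is $O(\|\nu-\nu'\|)$.*

*Proof.* The function $e^{-t^\top\phi(u)}$ is entire in $(t,u)$. By Cauchy's estimates, $\nu(e^{-t^\top\phi})$ is the inner product of $\nu$ with an element of $\ell^2$ that depends smoothly on $t$. So the objective has bounded derivatives in $(t,\nu,\nu')$ near the probability measures.

At $\nu'=\nu$ its gradient in $t$ vanishes at $t=0$. Its Hessian is a tilted covariance of $\phi$, which is bounded below on $|t|\le1$. Nearby, the objective is therefore uniformly strongly convex on the unit ball and has an interior minimizer. The implicit function theorem gives the smoothness of $\Psi$.

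For probability measures the objective is convex in all $t$, so this minimizer is global. It is $O(\|\nu-\nu'\|)$, because the gradient at zero is $(\nu'-\nu)(\phi)$. The derivative of $\Psi$ in the direction $(\Delta,\Delta')$ is $\Delta(e^{-t^\top\phi})/\nu(e^{-t^\top\phi})+t^\top\Delta'(\phi)$. When $\Delta(1)=0$, this is $O\{|t|(\|\Delta\|+\|\Delta'\|)\}$. ∎

**Lemma 3.** *There are nonrandom vectors $a_i\to\bar q_i$ and nonrandom functions $G_i$, not depending on $k$, such that*
$$\hat\Lambda_{ik}=\alpha_k+a_i^\top\beta_k+G_i(\delta\beta_k)+(\mathbb P_n-P)(e_{ik}-e_{i0})+o_p(n^{-1/2}).$$
*Here $G_i(0)=0$, and on a fixed ball about zero the derivatives of $G_i$ of each order are bounded uniformly in $n$.*

*Proof.* We treat the population quantity, the harmonic terms and the jackknife terms in turn.

(i) Let $\nu_k$ be the law $F_k(\cdot\mid C)$, rescaled to the unit cube. Its density is bounded below, and $d\nu_k/d\nu_0\to1$ uniformly, so Lemma 2 applies to $(\nu_k,\nu_0)$. For $s\le1$, take $\phi$ empty and $\Psi=0$. By (1),
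$$\Lambda_{kC}:=\log\frac{F_k(C)}{F_0(C)}+\Psi(\nu_k,\nu_0)=\alpha_k+\min_t\big\{\log\nu_0(e^{\beta_k^\top q-t^\top\phi})+t^\top\nu_0(\phi)\big\}.$$
On the rescaled cell, Taylor's theorem gives $q=q_0+Q\phi+\delta\varepsilon$, with a vector $q_0$, a matrix $Q$ and a bounded function $\varepsilon$. Replacing $t$ by $t+Q^\top\beta_k$ yields the exact identity
$$\Lambda_{kC}=\alpha_k+\beta_k^\top\nu_0(q_0+Q\phi)+G_C(\delta\beta_k),$$
$$G_C(y)=\log\nu_0(e^{y^\top\varepsilon})+\Psi(\nu_0^y,\nu_0),\qquad d\nu_0^y\propto e^{y^\top\varepsilon}d\nu_0 .$$
By Lemma 2, $G_C$ has bounded derivatives near zero, and $G_C(0)=0$. Averaging $\nu_0(q_0+Q\phi)$ and $G_C$ over $C\subset B_i$ defines $a_i$ and $G_i$.

(ii) Put $\pi_C=F_k(C)$. From $H(N)=\int_0^1(1-u^N)/(1-u)\,du$ we obtain
$$EH(N_{kC})-H(n_k)=\log\pi_C+\int_{\pi_C}^1\frac{(1-v)^{n_k}}{v}\,dv=\log\pi_C+O(e^{-c\kappa}).$$
Let $W=\sum_{C\subset B_i}\{H(N_{kC})-N_{kC}/(n_k\pi_C)\}$. Deleting an observation that lies in $C$ changes $W$ by $(N'+1)^{-1}-(n_k\pi_C)^{-1}$, where $N'\sim\mathrm{Bin}(n_k-1,\pi_C)$. This change has mean square $O(\kappa^{-3})$. The Efron–Stein inequality gives $\operatorname{Var}(W/M)=O\{1/(n\kappa)\}$. Therefore
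$$\frac1M\sum_{C\subset B_i}\{H(N_{kC})-H(n_k)-\log\pi_C\}=(\mathbb P_n-P)e^h_{ik}+o_p(n^{-1/2}),$$
where $e_{ik}^h$ is $e_{ik}$ with $p^*$ replaced on each cell by $\rho_kF_k(C)/|C|$. By Lebesgue differentiation and bounded convergence,
$$P(e^h_{ik}-e_{ik})^2\to0. \tag{6}$$
So $e_{ik}^h$ may be replaced by $e_{ik}$.

(iii) Let $s>1$ and $k\ge1$. Condition on the cell of every observation. By (5) we may assume $K\asymp\kappa$. Put $v=(\nu_k,\nu_0)$. The difference $\Delta_N=(\hat\nu^N_{kC},\hat\nu^N_{0C})-v$ is an average of $N$ bounded, centered, i.i.d. Hilbert space vectors, so $E\|\Delta_N\|^{2A}=O(N^{-A})$.

Expand $\Psi(v+\Delta_N)$ to order $2A-1$. The remainder is $O(\|\Delta_N\|^{2A})$, also outside the neighborhood of Lemma 2, because $\Psi$ is bounded. The expectation of each nonconstant term is a polynomial in $1/N$ with bounded coefficients and no constant term. Thus
$$E\Psi(v+\Delta_N)=\Psi(v)+\sum_{l=1}^{A-1}b_lN^{-l}+O(N^{-A}).$$
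The weights $\omega_j$ cancel the sum, so $\hat\Psi_{kC}$ has bias $O(\kappa^{-A})$.

A first-order expansion and the last claim of Lemma 2 give $\operatorname{Var}\hat\Psi_{kC}=o(1/\kappa)$. The cells are conditionally independent, so the average over a block has variance $o(1/n)$. Combining (i)–(iii) proves the lemma. ∎

The bias $G_i(\delta\beta_k)$ can be much larger than $n^{-1/2}$, and it contaminates $\hat\beta_k$. The next lemma shows that the contamination is a smooth change of variable that preserves $\mathcal P_L$ to the accuracy we need.

**Lemma 4.** *The projection onto $\hat{\mathcal C}$ converges in probability to the projection onto $\mathcal C$. Uniformly over $c\in\hat{\mathcal C}$ with $|c|\le1$,*
$$\langle c,\hat\Lambda\rangle=(\mathbb P_n-P)e_c+o_p(n^{-1/2}).$$

*Proof.* By Lemma 3, the centered $\hat\Lambda$ converges to the matrix with entries $(\bar q_i-R^{-1}\sum_j\bar q_j)^\top\beta_k^*$, which has rank $d$. Hence the span of $(\mathbf 1,\hat U)$ converges to its population version, and $\hat U^\top\mathbf 1=0$ with probability tending to one.

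Let $\hat u_i^\top$ be the rows of $\hat U$, and put $T=\sum_i\hat u_ia_i^\top$ and $G=\sum_i\hat u_iG_i$. Both $T$ and $T^{-1}$ are bounded with probability tending to one. Lemma 3 gives
$$\hat\beta_k=\tilde\beta_k+O_p(n^{-1/2}),\qquad \tilde\beta_k=T\beta_k+G(\delta\beta_k).$$
In particular $T^{-1}\hat\beta_k\to\beta^*_k$. The space $\mathcal P_L(\beta)$ is invariant under invertible linear maps of $\beta$. It is continuous at $\beta^*$, where its dimension is maximal by C3. This proves the first claim.

The map $\Phi(y)=Ty+\delta G(y)$ has an inverse with bounded derivatives on a fixed ball about zero, and $\delta\tilde\beta_k=\Phi(\delta\beta_k)$. Define $\tilde G_i=(G_i-a_i^\top T^{-1}G)\circ\Phi^{-1}$. Then, exactly,
$$a_i^\top\beta_k+G_i(\delta\beta_k)=a_i^\top T^{-1}\tilde\beta_k+\tilde G_i(\delta\tilde\beta_k).$$
Replace $\tilde\beta_k$ by $\hat\beta_k$ inside $\tilde G_i$, and expand $\tilde G_i$ at zero to order $L$. The right side becomes
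$$Q_i(\hat\beta_k)+a_i^\top T^{-1}(\tilde\beta_k-\hat\beta_k)+O_p(\delta n^{-1/2}+\delta^{L+1}),$$
where $Q_i$ is a polynomial of degree at most $L$.

Multiply by $c_{ik}$ and sum over $i$ and $k$. The first term vanishes because the rows of $c$ are orthogonal to $\mathcal P_L(\hat\beta)$. The second is $o_p(n^{-1/2})$ because $\sum_ic_{ik}a_i=o_p(1)$. The third is $o_p(n^{-1/2})$. Finally, the terms $\alpha_k$ and $e_{i0}$ of Lemma 3 cancel, since the columns and rows of $c$ sum to zero. ∎

## S2 Proofs of Theorems 1 and 2

*Theorem 1.* By (5) and (6), $\mathbb P_n(\hat e_c-e_c)^2=o_p(1)$ uniformly in $|c|\le1$. The Cauchy–Schwarz inequality and the uniform law of large numbers give $\mathbb P_n(\hat e_cf)=P^*(e_cf)+o_p(1)$, uniformly over a regular class. Likewise $\mathbb P_n(\hat e_c\hat e_{c'})=P^*(e_ce_{c'})+o_p(1)$.

Choose a basis $(c_l)$ of $\mathcal C$ for which the $e_{c_l}$ are orthonormal in $L^2(P^*)$. Projection and Gram–Schmidt orthogonalization give a basis $(\hat c_l)$ of $\hat{\mathcal C}$ such that $\hat c_l\to c_l$ and the $\hat e_{\hat c_l}$ are orthonormal under $\mathbb P_n$. By Step 4 and Lemma 4,
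$$\hat c=\sum_l\langle\hat c_l,\hat\Lambda\rangle\hat c_l,\qquad \langle\hat c_l,\hat\Lambda\rangle=(\mathbb P_n-P)e_{c_l}+o_p(n^{-1/2}).$$
Thus $\max|\hat e_{\hat c}|=O_p(n^{-1/2})$, so the weights are positive with probability tending to one. Moreover,
$$\hat Pf=\mathbb P_nf-\sum_lP^*(fe_{c_l})\,(\mathbb P_n-P)e_{c_l}+o_p(n^{-1/2}),$$
which is (a).

Each $e_{c_l}$ has mean zero within every sample under $P^*$. So the variables $\sqrt n(\mathbb P_n-P)e_{c_l}$ are asymptotically independent and standard normal. Now $n\mathbb P_n\hat e_{\hat c}^{\,2}=n\sum_l\langle\hat c_l,\hat\Lambda\rangle^2$ and $\dim\mathcal C=(R-d-1)(m+1-d_L)_+$, which gives (b). ∎

*Theorem 2.* We follow the minimum distance argument of Pakes and Pollard (1989). Let $\Sigma_{L,J}$ be the second moment matrix under $P^*$ of
$$g(\psi^*)-E^*\{g(\psi^*)\mid Y\}-\Pi_Jg(\psi^*).$$
By Lemma 1, it is at most $\Sigma_\infty$ and decreases to $\Sigma_L\ge\Sigma_0>0$.

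Both $\mathbb P_ng$ and $\hat Pg$ converge uniformly to $P^*g$. By C4 and the uniform law of large numbers, $\tilde\psi\to\psi^*$, $\hat\Sigma\to\Sigma_{L,J}$ and $\hat\psi\to\psi^*$ in probability. Since $\ell_n(\hat\psi)\le\ell_n(\psi)+1/n=O_p(1)$, Theorem 1 gives $Pg(\hat\psi)=O_p(n^{-1/2})$. Then $\hat\psi-\psi=O_p(n^{-1/2})$ by C5.

By Theorem 1, equicontinuity and C5, uniformly over bounded $t$,
$$\sqrt n\,\hat Pg(\psi+t/\sqrt n)=Z_n+\Gamma t+o_p(1),\qquad Z_n\to N(0,\Sigma_{L,J}).$$
Minimizing $\ell_n$ is thus asymptotically a Gaussian generalized least squares problem. This gives (a) with $V_{L,J}=(\Gamma^\top\Sigma_{L,J}^{-1}\Gamma)^{-1}$. The two statistics in (b) are its fitted and residual sums of squares. ∎

## S3 Proof of Theorem 3

We construct priors on $\mathcal N(\epsilon_n)$ whose mixtures form a locally asymptotically normal family with scores in $\mathcal T_L$. Suppose first that $2sL<D$. The symbols $h$, $\delta$ and $\kappa$ are redefined below.

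**Step 1: directions.** Let $\mathcal D_L$ be the set of functions
$$a(x,k)=u_k+v_k^\top q^*(x)+\sum_{|\gamma|\le L}b_\gamma(x)(\beta_k^*)^\gamma,\qquad v_0=0,\quad b_\gamma\in C_c^\infty(\mathcal X). \tag{7}$$
It is dense in $\mathcal T_L$. Indeed, absorb $v_0^\top q^*$ into $b_0$, truncate the polynomial part to a compact set, and mollify its coefficients.

Write $\bar g(\psi)=(g(\psi)^\top,I(Y=0),\ldots,I(Y=m))^\top$ and $\bar\rho=(0^\top,\rho_0,\ldots,\rho_m)^\top$. Since $\Sigma_0>0$, the projections of the coordinates of $\bar g(\psi^*)$ onto $\mathcal T_0$ are linearly independent. Hence there is a vector $\zeta$ with entries in $\mathcal D_0$ and $P^*\{\bar g(\psi^*)\zeta^\top\}=I$.

Approximate $-\Gamma^\top\Sigma_L^{-1}g_L$ by a vector with entries in $\mathcal D_L$, and correct it by a small linear transform of $\zeta$. This gives $a\in\mathcal D_L^p$ with
$$P^*\{\bar g(\psi^*)a^\top\}=\binom{-\Gamma}{0} \tag{8}$$
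and with $\mathcal I=P^*(aa^\top)$ as close to $V_L^{-1}$ as we wish. From now on $b_\gamma$ denotes the $\mathbb R^p$-valued coefficients of this $a$. Let $a_0$ be $a$ without the terms $|\gamma|\ge1$.

For a bounded $y:\mathcal X\to\mathbb R^d$ and small vectors $z$ and $\tau$, let $\theta_k$ be the coefficient of $q^*$ in $z^\top\zeta(\cdot,k)+\tau^\top a_0(\cdot,k)$, as written in (7). Define the measure
$$\mu(y,z,\tau)=e^{\lambda}P^*,\qquad \lambda(x,k)=(\beta_k^*+\theta_k)^\top y(x)+z^\top\zeta(x,k)+\tau^\top a_0(x,k).$$
Normalized within each sample, it satisfies (1) exactly, with basis $q^*+y$ and parameters $\beta_k^*+\theta_k$.

**Step 2: a random basis.** Take a dyadic $h\asymp n^{-\eta'}$ with $1/D<\eta'<1/(2sL)$. Put $\delta=n^{-1/(2L)}\log n$ and $\kappa=nh^D\to0$. Let $\mathcal K\subset\mathcal X$ be a fixed finite union of closed dyadic cubes that contains the supports of the smooth coefficients of $a$ and $\zeta$. Split $\mathcal K$ into cells $C$ of side $h$ with centers $x_C$.

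Let $\chi$ be a smooth function with values in $[0,1]$, supported in the open unit cube. Choose it equal to one off a set of volume $O(1/\log n)$, with $j$th derivatives $O(\log^jn)$. Set $y=0$ off $\mathcal K$ and
$$y(x)=\delta\chi(u)\xi_C\quad\text{on }C,\qquad \xi_C\in\Xi=\{0,\ldots,L\}^d,$$
where $u$ is the rescaled position of $x$ in $C$. Then $\|y\|_{C^s}=O(\delta h^{-s}\log^{\lceil s\rceil}n)$, which decays like a power of $n$.

The monomials of degree at most $L$ are linearly independent on $\Xi$. So there are functions $\sigma_\gamma$ with $\sum_\xi\sigma_\gamma(\xi)\xi^{\gamma'}/\gamma'!=I(\gamma=\gamma')$ for $|\gamma|,|\gamma'|\le L$. Fix $t\in\mathbb R^p$ and put $\tau=t/\sqrt n$. Under the prior indexed by $t$, the $\xi_C$ are independent with probabilities
$$|\Xi|^{-1}+\sum_{1\le|\gamma|\le L}\delta^{-|\gamma|}\,\tau^\top b_\gamma(x_C)\,\sigma_\gamma(\xi).$$
These sum to one, and they are positive for large $n$ because $\delta^{-L}n^{-1/2}\to0$. Write $E_t$ for the prior mean. For smooth $f$, Taylor's theorem gives
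$$(E_t-E_0)f(\delta\xi_C)=\sum_{1\le|\gamma|\le L}\tau^\top b_\gamma(x_C)\,\partial^\gamma f(0)+O\big(n^{-1/2}\delta\sup|\nabla^{L+1}f|\big), \tag{9}$$
where the supremum is over a ball of radius $O(\delta)$.

**Step 3: enforcing the EEs.** By C2 and C4, the derivative of $z\mapsto\mu(y,z,\tau)\bar g(\psi)$ tends to $I$ as $(\|y\|_\infty,z,\tau,\psi)\to(0,0,0,\psi^*)$. By the contraction principle, a small error in this map, or in its prior mean, can be removed by a change in $z$ of the same order. In particular, there is a nonrandom $z_n=O(\delta)$ with
$$E_0\,\mu(y,z_n,0)\bar g(\psi^*)=\bar\rho .$$

By (9), at $z=z_n$ the function $\sqrt n\,(E_te^\lambda-E_0e^\lambda|_{\tau=0})$ converges in measure to $t^\top a$. By C2 it is dominated in $L^2(P^*)$. So (8) gives
$$E_t\,\mu(y,z_n,\tau)\bar g(\psi^*)=\bar\rho-\binom{\Gamma\tau}{0}+o(n^{-1/2}).$$
The contribution of a cell $C$ varies with $\xi_C$ by $O\{\delta P^*(|\bar g(\psi^*)|I_C)\}$. By independence and the Cauchy–Schwarz inequality, the prior variance is $O(\delta^2h^D)=o(1/n)$. Together with C5, this shows that
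$$\mu(y,z_n,\tau)\bar g(\psi^*+\tau)=\bar\rho+o_p(n^{-1/2}).$$

Hence, with prior probability tending to one, there is $z'=z_n+o_p(n^{-1/2})$ for which $\mu'=\mu(y,z',\tau)$ satisfies $\mu'\bar g(\psi^*+\tau)=\bar\rho$ exactly. All the perturbations decay like powers of $n$. So $\mu'$ is the joint law of a point of $\mathcal N(\epsilon_n)$ with parameter $\psi^*+\tau$.

**Step 4: local asymptotic normality.** Put $n'=n+n^{2/3}$. Let $\mathbb Q_t$ be the law of a Poisson process with intensity $n'\mu(y,z_n,\tau)$, mixed over the prior indexed by $t$. Denote its points by $Z_j$. We claim that under $\mathbb Q_0$,
$$\log\frac{d\mathbb Q_t}{d\mathbb Q_0}=t^\top\Delta_n-\tfrac12t^\top\mathcal It+o_p(1),\qquad \Delta_n\to N(0,\mathcal I), \tag{10}$$
where $\Delta_n$ is $n^{-1/2}\sum_ja(Z_j)$ minus its mean.

The restrictions of the process to the cells and to $\mathcal K^c$ are independent. On $\mathcal K^c$ there is no mixing, and the log likelihood ratio is
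$$\sum_{Z_j\notin\mathcal K}\tau^\top a(Z_j)-n'\int_{\mathcal K^c}(e^{\tau^\top a}-1)e^{z_n^\top\zeta}\,dP^*.$$
Expanding the exponential and using C2 gives (10) for this part, with information $P^*(aa^\top I_{\mathcal K^c})$.

Now consider a cell $C$ with $N$ points. Given $\delta\xi_C=v$, the likelihood relative to the intensity $n'P^*$ is
$$\mathcal L(v,\tau)=\exp\Big\{\sum_{Z_j\in C}\lambda(Z_j)-n'\int_C(e^\lambda-1)\,dP^*\Big\}.$$
Write the mixture likelihood ratio of the cell as
$$E_t\mathcal L(\delta\xi_C,\tau)\big/E_0\mathcal L(\delta\xi_C,0)=1+n^{-1/2}U_C .$$
Then $U_C$ has mean zero under $\mathbb Q_0$. The exponent of $\mathcal L$ is $o(1)(N+\kappa)$, and its derivatives are $O(N+\kappa)$. Apply (9) in $v$ and the mean value theorem in $\tau$. This gives
$$|U_C|\le c\,(N+\kappa)e^{N}. \tag{11}$$

Suppose that $N=1$ and that $\chi=1$ at the point $(x,k)$. Then $\mathcal L=1+o(1)$, $\partial_\tau\mathcal L=a_0(x,k)+o(1)$ and $\partial_v^\gamma\mathcal L=(\beta_k^*)^\gamma+o(1)$, all uniformly. By (7) and (9),
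$$U_C=t^\top a(x,k)+o(1). \tag{12}$$

Let $S_C=\sum_{Z_j\in C}t^\top a(Z_j)$. The count $N$ is stochastically dominated by a Poisson variable with mean $O(\kappa)$. By (11), the events $N=0$ and $N\ge2$ each contribute $O(\kappa^2)$ to $E(U_C-S_C)^2$. The event $N=1$ contributes $o(\kappa)$, by (12) and because $\chi\ne1$ on a vanishing fraction of the cell.

There are $O(n/\kappa)$ independent cells. Hence
$$n^{-1/2}\sum_CU_C=n^{-1/2}\sum_C(S_C-ES_C)+o_p(1),\qquad n^{-1}\sum_CEU_C^2\to P^*\{(t^\top a)^2I_{\mathcal K}\}.$$
By (11) we also have $n^{-2}\sum_CEU_C^4=O(1/n)$. This gives Lyapunov's condition, the law of large numbers for $n^{-1}\sum_CU_C^2$, and $\max_C|U_C|=o_p(\sqrt n)$. Expanding $\sum_C\log(1+n^{-1/2}U_C)$ proves (10).

**Step 5: the risk bound.** Under (10), the Hájek–Le Cam theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) states that all possibly randomized statistics $T_n'$ satisfy
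$$\sup_{\mathcal S\text{ finite}}\ \liminf_n\ \max_{t\in\mathcal S}E_{\mathbb Q_t}w(T_n'-t)\ge\mathcal R(\mathcal I^{-1}). \tag{13}$$
Given an estimator $T_n$, apply it to $n_k$ randomly chosen points with label $k$, for each $k$, and put $T_n'=\sqrt n(T_n-\psi^*)$. If there are too few points, put $T_n'=0$.

The Poisson laws with intensities $n'\mu'$ and $n'\mu(y,z_n,\tau)$ have squared Hellinger distance $O(n|z'-z_n|^2)=o_p(1)$. Under $n'\mu'$ there are enough points with probability tending to one. The chosen points are then independent samples from the member of $\mathcal N(\epsilon_n)$ found in Step 3. Since $w$ is bounded,
$$E_{\mathbb Q_t}w(T_n'-t)\le\sup_{\mathcal N(\epsilon_n)}E_Fw\{\sqrt n(T_n-\psi)\}+o(1).$$
Combine this with (13) and let $\mathcal I\to V_L^{-1}$.

It remains to treat $L=1$ with $2s\ge D$. Take the nonrandom function $y=(\tau^\top b_\gamma)_{|\gamma|=1}$ and $z_n=0$. Then $\|y\|_{C^s}=O(n^{-1/2})$, and $\lambda=\tau^\top a+O(1/n)$ at $z=0$. Steps 3 and 5 apply with no prior, and the argument used for $\mathcal K^c$ in Step 4 applies on all of $\mathcal X$. ∎

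## S4 Proof of Theorem 4

The stated $L$ satisfies $2s(L+1)>D$, and either $L=1$ or $2sL<D$. Theorem 3 gives the lower bound.

Theorem 2 holds along every sequence in $\mathcal N(\epsilon_n)$, and $w$ is bounded and continuous almost everywhere. So for each fixed large $J$, the maximal risk of $\hat\psi$ over $\mathcal N(\epsilon_n)$ tends to $\mathcal R(V_{L,J})$. These limits tend to $\mathcal R(V_L)$, and a diagonal choice of $J_n$ completes the proof. ∎

## S5 Proofs of Corollaries 1 and 2 and of (4)

Put $f=I(Y=k)\{I(X\in S)-\psi^*\}/\rho_k$. Then $V_L(k)$ is the squared norm of the projection of $f$ onto $\mathcal T_L$. It is positive, because $f$ is not orthogonal to $I(X\in S)\in\mathcal T_0$. Let $\iota_k$ be the $k$th unit vector of $\mathbb R^{m+1}$. Since $\mathcal X$ is connected, there is a point $x_0\in\mathcal X$ all of whose neighborhoods meet both $S$ and $S^c$ in positive measure.

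*Corollary 1(a).* We have $V_L(k)=V_\infty(k)$ exactly when $f\in\mathcal T_L$. If $m+1\le d_L$, then $\mathcal P_L=\mathbb R^{m+1}$, so $f\in\mathcal T_L$.

If $m+1>d_L$, then by C3 a polynomial of degree at most $L$ that vanishes at the other $m$ points is zero. Hence $\iota_k\notin\mathcal P_L$. If $f$ were in $\mathcal T_L$, projecting onto $\mathcal P_L^\perp$ would make $I(x\in S)$ an affine function of $q^*(x)$ almost everywhere. This contradicts the continuity of $q^*$ at $x_0$.

*Corollary 1(b).* Give $\mathbb R^{m+1}$ the inner product weighted by the conditional law of $Y$ given $X=x$. By (1), the weights are positive and continuous in $x$. Let $O(x)$ be the corresponding projection onto the orthogonal complement of $\mathcal P_{L-1}$ in $\mathcal P_L$.

Suppose that $V_L(k)=V_{L-1}(k)$. Then the projection $a$ of $f$ onto $\mathcal T_L$ lies in $\mathcal T_{L-1}$, so $O(x)a(x,\cdot)$ has a continuous version. Since $f-a\perp\mathcal T_L$, we have $O(x)f(x,\cdot)=O(x)a(x,\cdot)$ almost everywhere. Thus $I(x\in S)O(x)\iota_k$ has a continuous version, which forces $O(x_0)\iota_k=0$. If this held for every $k$, then $\mathcal P_L=\mathcal P_{L-1}$. By C3, that is false when $m+1>d_{L-1}$.

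*Corollary 2.* Apply Theorem 3 with $w(u)=I(|u|>z\sqrt{V_0})$.

*Formula (4).* The space $\mathcal T_L$ does not depend on $t\neq0$. As $t\to0$, the density of $P^*$ relative to $F_0^*\otimes\rho$ tends uniformly to one, so projections converge. Let $\mathcal E$ be the span of $1$ and the coordinates of $q^*$. In the limiting product space,
$$\mathcal T_L=(\mathcal E\otimes\mathbb R^{m+1})\oplus(\mathcal E^\perp\otimes\mathcal P_L).$$
The projections of $f$ onto the two summands have squared norms $\sigma_1^2/\rho_k$ and $\mathsf h_k\sigma_2^2/\rho_k$. ∎
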